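\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\def\Ff{{\mathcal F}}
\def\Ee{{\mathcal E}}
\def\Gg{{\mathcal G}}
\def\Cc{{\mathcal C}}
\def\Nn{{\mathcal N}}
\def\Oo{{\mathcal O}}
\def\Ss{{\mathcal S}}
\newcommand{\npar}{\smallskip\par\noindent\refstepcounter{Theorem}{\bf \theTheorem.\ \ }}

\begin{document}

\title[Alperin's theorem for pro-saturated systems]{Alperin's Fusion Theorem for Pro-saturated Fusion Systems}
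\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every pro-saturated fusion system is saturated and satisfies Alperin's Fusion Theorem, with no assumption on countability or on subsystems. We also show that the bound on the length of the resulting chains is optimal, and that the chains cannot in general be made of essential, or even radical, subgroups.
\end{abstract}
\maketitle

\section{Introduction}

Alperin's Fusion Theorem \cite{alperin}, in its modern form, expresses every morphism of a saturated fusion system on a finite $p$-group $S$ in terms of automorphisms of $S$ and of its essential subgroups. Stancu and Symonds \cite{SS} extended the theory to pro-$p$ groups by studying inverse limits of saturated fusion systems, which they call pro-saturated. They prove that such a system is saturated if $S$ is countably based, and they leave the general case open. They also prove Alperin's Theorem for morphisms between closed subgroups, with a convergent infinite composition, provided that the system has a countable convergent sequence of open pro-saturated subsystems \cite[Theorem~6.17]{SS}. This hypothesis imitates a basis of open normal subgroups in a profinite group, and it forces $S$ to be countably based. The later papers \cite{DGMP, symonds} develop the cohomology of these systems; we know of no improvement of either theorem.

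Here we remove the hypotheses from both. Every pro-saturated fusion system is saturated (Theorem~\ref{sat}). In every such system, each morphism is the composite of a convergent chain of automorphisms of open subgroups; these automorphisms tend to the identity, and the length of the chain is at most the weight of $S$ (Theorem~\ref{main}). Conversely, a saturated pro-fusion system in which every morphism has such a chain is pro-saturated (Corollary~\ref{converse}). As in \cite{SS}, each subgroup in the chain either contains a certain strongly closed subgroup or is essential relative to it. When $S$ is countably based we also eliminate the first alternative: after one automorphism of $S$, only relatively essential subgroups occur (Theorem~\ref{countable}).

It is natural to hope for a chain of subgroups that are essential in the whole system. We show that this is false at every prime, already for a countably based profinite group: there is a morphism with no convergent chain of radical subgroups, open or closed, of any length (Theorem~\ref{norad}). The same construction shows that the number of steps needed in Alperin's Theorem is unbounded among finite groups, so that closed subgroups do not make finite chains possible (Theorem~\ref{unbounded}). This is also left open in \cite[Section~7]{SS}. Our bound on the length is attained for every weight (Proposition~\ref{weight}).

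In place of subsystems we use the morphisms that are trivial modulo a strongly closed subgroup $T$, and in Section~4 we prove a relative form of Alperin's Theorem for them. The argument is modelled on \cite[Theorem~6.9]{SS} and rests on a lifting theorem of Puig \cite{puig}. For subgroups of $T$ in a finite system, a theorem of this kind is due to K{\i}zmaz \cite[Theorem~A]{kizmaz}, and Henke \cite[Section~6]{henke} has a version for partial normal subgroups of localities. The main new step is in Section~5. There a collection process, in the spirit of P.~Hall's, arranges a decomposition so that it is compatible with all the finite quotients at once. This is what allows us to pass to the limit without countability.

\section{Terminology and basic properties}

\npar Subgroups of profinite groups are taken to be closed and homomorphisms to be continuous; see \cite{RZ} for profinite Sylow theory. We write ${}^\varphi X=\varphi X\varphi^{-1}$, and we often use one symbol for a morphism and its restrictions. If $Q$ is open and $T$ is normal in a pro-$p$ group, then $N_T(Q)\le Q$ implies $T\le Q$.

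A \emph{pro-fusion system} $\Ff$ on a pro-$p$ group $S$ is an inverse limit of fusion systems on finite $p$-groups. It is \emph{pro-saturated} if these can be chosen saturated. Its objects are the subgroups of $S$, and its morphism sets are profinite. An example is the system $\Ff_S(G)$ of a profinite group $G$ with Sylow pro-$p$ subgroup $S$.

For $Y\le S$, let $\Aut_Y(Q)$ be the image of $N_Y(Q)$ in $\Aut_\Ff(Q)$. A subgroup $Q$ is \emph{receptive} if each isomorphism $\psi:P\to Q$ in $\Ff$ extends in $\Ff$ to
$$N_\psi=\{x\in N_S(P)\mid {}^\psi c_x\in\Aut_S(Q)\}.$$
It is \emph{fully normalized} if, in addition, $\Aut_S(Q)$ is a Sylow pro-$p$ subgroup of $\Aut_\Ff(Q)$. The system is \emph{saturated} if each subgroup is isomorphic in $\Ff$ to a fully normalized one. A subgroup $Q$ is \emph{radical} if $O_p(\Out_\Ff(Q))=1$. A subgroup $T$ is \emph{strongly closed} if every morphism takes the elements of $T$ in its domain into $T$; such a subgroup is normal in $S$.

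\npar\label{facts} Unless we say otherwise, $\Ff$ is a pro-saturated fusion system on $S$, and $\Oo$ is the set of open strongly closed subgroups of $S$. We use the following facts from \cite[2.9, 2.11, 4.4, 4.5, 4.7, 5.1]{SS}. The second is the profinite form of Puig's theorem.
\begin{enumerate}[(a)]
\item The set $\Oo$ is a basis of neighbourhoods of $1$. For $N\in\Oo$, the maps induced on subgroups of $S/N$ by the morphisms of $\Ff$ form a saturated fusion system $\Ff/N$, and $\Ff=\varprojlim\Ff/N$.
\item If $\varphi\in\Hom_\Ff(P,S)$ and $N\in\Oo$, then some element of $\Hom_\Ff(PN,S)$ induces the same map on $PN/N$ as $\varphi$.
\item Endomorphisms in $\Ff$ are automorphisms, and a subgroup that is isomorphic in $\Ff$ to an open subgroup is open of the same index.
\end{enumerate}
In particular, a morphism whose domain contains a strongly closed subgroup $T$ restricts to an automorphism of $T$.

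\npar Let $T$ be strongly closed. Two morphisms $\varphi,\psi$ on $P$ are \emph{congruent modulo $T$} if $\varphi(u)T=\psi(u)T$ for all $u\in P$. We say that $\varphi$ is \emph{trivial modulo $T$} if it is congruent to the inclusion; in that case $\varphi(P)T=PT$.

Every morphism preserves congruence modulo $T$ between elements of its domain. Hence triviality modulo $T$ is preserved by composition, inversion, restriction and conjugation by a morphism. The automorphisms of $Q$ in $\Ff$ that are trivial modulo $T$ form a closed normal subgroup $K_T(Q)$ of $\Aut_\Ff(Q)$, which contains $\Aut_T(Q)$. If $Y\le T$, a morphism on $PY$ is trivial modulo $T$ as soon as its restriction to $P$ is.

\begin{Lemma}\label{lift}
Let $T$ be strongly closed.
\begin{enumerate}[(a)]
\item If $N\in\Oo$ then $TN\in\Oo$.
\item For each $\theta\in\Hom_\Ff(P,S)$ there is a $\rho\in\Hom_\Ff(PT,S)$ whose restriction to $P$ is congruent to $\theta$ modulo $T$.
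\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $P\le TN$ and $\varphi\in\Hom_\Ff(P,S)$, and choose $\tilde\varphi$ on $PN$ as in \ref{facts}(b). Since $PN=(PN\cap T)N$, we have $\varphi(P)\le\tilde\varphi(PN)\le TN$. This proves (a).

For $N\in\Oo$, the morphisms on $PT$ that are congruent on $P$ to $\theta$ modulo $TN$ form a closed set. It is non-empty, by (a) and \ref{facts}(b), and it decreases with $N$. By compactness these sets have a common element $\rho$.
\end{proof}

\begin{Definition}
Let $\lambda$ be an ordinal. An \emph{Alperin chain} of length $\lambda$ for $\varphi\in\Hom_\Ff(P,S)$ is a family of subgroups $Q_\alpha\le S$ and automorphisms $\varphi_\alpha\in\Aut_\Ff(Q_\alpha)$, $\alpha<\lambda$, for which there are $\theta_\alpha\in\Hom_\Ff(P,S)$, $\alpha\le\lambda$, such that:
\begin{enumerate}[(a)]
\item $\theta_0$ is the inclusion and $\theta_\lambda=\varphi$;
\item $\theta_\alpha(P)\le Q_\alpha$ and $\theta_{\alpha+1}=\varphi_\alpha\theta_\alpha$ for all $\alpha<\lambda$;
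\item $\theta_\beta=\lim_{\alpha\to\beta}\theta_\alpha$ for every limit ordinal $\beta\le\lambda$.
\end{enumerate}
\end{Definition}

For $\lambda=\omega$ this is a convergent composition $\cdots\varphi_2\varphi_1\varphi_0$ in the sense of \cite{SS}.

\section{Saturation without countability}

A subgroup need not be chosen so that all its finite images are fully normalized. It is enough to make an independent choice in each finite quotient and take a limit.

\begin{Theorem}\label{sat}
Every pro-saturated fusion system is saturated.
\end{Theorem}

\begin{proof}
Fix an ultrafilter on $\Oo$ that contains $\{N\mid N\le M\}$ for every $M\in\Oo$; the words ``almost all'' refer to it. Suppose that $x_N$ is an element, a subgroup or a morphism at the level of $\Ff/N$, for almost all $N$. Since $\Ff/M$ is finite, almost all the $x_N$ have the same image in it. These images are compatible as $M$ varies, so they define an element, subgroup or morphism $\lim x_N$ at the level of $\Ff$. Such limits respect containment, composition and restriction. A bar will denote reduction modulo $N$.

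Let $Q\le S$. For each $N$ choose an isomorphism $\varphi_N:\bar Q\to R_N$ in $\Ff/N$ with $R_N$ fully normalized. The limit is an isomorphism $\varphi:Q\to R$, and we shall show that $R$ is fully normalized. Put
$$\tau_N=\varphi_N\bar\varphi^{-1}:\bar R\to R_N,\qquad W=\lim N_{S/N}(R_N)\le N_S(R).$$
Note that $\lim\tau_N$ is the identity of $R$.

\smallskip
\emph{Claim.} Let $M\in\Oo$ and let $X$ be a pro-$p$ subgroup of $K_M(R)\Aut_W(R)$. There is a $\chi\in K_M(R)$ such that:
\begin{enumerate}[(i)]
\item ${}^\chi X\le\Aut_W(R)$;
\item if $\psi:P\to R$ is an isomorphism in $\Ff$ and $P\le D\le N_S(P)$ satisfies ${}^\psi\Aut_D(P)\le X$, then $\chi\psi$ extends to $D$.
\end{enumerate}

For almost all $N$ we have $N\le M$, the groups $R_N$ and $N_{S/N}(R_N)$ have images $RM/M$ and $WM/M$, and $\tau_N$ induces the identity of $RM/M$. For such $N$, let $J_N$ be the kernel of $\Aut_{\Ff/N}(R_N)\to\Aut(RM/M)$. The hypothesis on $X$ gives
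$${}^{\tau_N}\bar X\le J_N\Aut_{S/N}(R_N).$$
As $\Aut_{S/N}(R_N)$ is a Sylow $p$-subgroup of the right-hand side, there is a $\chi_N\in J_N$ with ${}^{\chi_N\tau_N}\bar X\le\Aut_{S/N}(R_N)$. Put $\chi=\lim\chi_N\in K_M(R)$. For $x\in X$, the automorphism ${}^{\chi_N\tau_N}\bar x$ is conjugation by some $w_N\in N_{S/N}(R_N)$, so ${}^\chi x$ is conjugation by $\lim w_N\in W$. This proves (i). In (ii), the morphism $\chi_N\tau_N\bar\psi$ extends to $\bar D$, because $R_N$ is receptive. The limit of these extensions extends $\chi\psi$, and the claim is proved.

\smallskip
First take $M=S$, so that $K_M(R)=\Aut_\Ff(R)$, and let $X$ be a Sylow pro-$p$ subgroup. By (i), $\Aut_W(R)$ is a Sylow pro-$p$ subgroup of $\Aut_\Ff(R)$. It therefore equals $\Aut_S(R)$.

We may now apply the claim to $X=\Aut_S(R)$ and any $M$. Given an isomorphism $\psi:P\to R$, part (ii) provides a morphism on $N_\psi$ whose restriction to $P$ is congruent to $\psi$ modulo $M$. Since $M$ is arbitrary and $\Hom_\Ff(N_\psi,S)$ is compact, $\psi$ itself extends to $N_\psi$. Thus $R$ is receptive.
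\end{proof}

\section{Morphisms that are trivial modulo a strongly closed subgroup}

Throughout this section $T$ is a strongly closed subgroup of $S$, not necessarily open. We do not assume that it carries a subsystem.

\begin{Definition}\label{essential}
Let $Q$ be an open subgroup of $S$. It is \emph{fully normalized over $T$} if $\rho(Q)$ is fully normalized for some $\rho\in\Hom_\Ff(QT,S)$. It is \emph{centric over $T$} if $C_T(Q')\le Q'$ for every $Q'$ isomorphic to $Q$ in $\Ff$. Let $\Ss_T(Q)$ be the poset of subgroups $X$ such that
$$\Aut_{T\cap Q}(Q)<X\le{}^\chi\Aut_T(Q)\quad\text{for some }\chi\in\Aut_\Ff(Q).$$
We call $Q$ \emph{essential over $T$} if it is fully normalized and centric over $T$, and $\Ss_T(Q)$ is non-empty and disconnected.
\end{Definition}

For $T=S$ this is the usual notion of a fully normalized essential subgroup. In contrast to \cite[Definition~6.8]{SS}, a subgroup that contains $T$ is never essential over $T$.

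\begin{Lemma}\label{extend}
Let $Q$ be fully normalized over $T$ and let $\eta:R\to Q$ be an isomorphism in $\Ff$.
\begin{enumerate}[(a)]
\item If $Y\le N_T(R)$ and ${}^\eta\Aut_Y(R)\le\Aut_T(Q)$, then $\eta$ extends to $RY$.
\item There is a $\chi\in K_T(Q)$ such that $\chi\eta$ extends to $RN_T(R)$. In particular, ${}^{\chi\eta}\Aut_T(R)\le\Aut_T(Q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $\rho$ on $QT$ such that $Q^*=\rho(Q)$ is fully normalized. Since $\rho(T)=T$, it carries $\Aut_T(Q)$ to $\Aut_T(Q^*)$. Suppose that $Y\le N_T(R)$ and ${}^{\rho\eta}\Aut_Y(R)\le\Aut_S(Q^*)$. Then $\rho\eta$ extends to $RY$, and the image of the extension lies in $Q^*T=\rho(QT)$. Composing with $\rho^{-1}$ extends $\eta$ to $RY$. This proves (a).

The pro-$p$ group ${}^{\rho\eta}\Aut_T(R)$ lies in the normal subgroup $K_T(Q^*)={}^\rho K_T(Q)$, which has $K_T(Q^*)\cap\Aut_S(Q^*)$ as a Sylow pro-$p$ subgroup. Hence ${}^{\rho\chi\eta}\Aut_T(R)\le\Aut_S(Q^*)$ for some $\chi\in K_T(Q)$, and the first paragraph applies to $\chi\eta$. The extension takes $N_T(R)$ into $N_T(Q)$, which gives the last assertion.
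\end{proof}

For an open subgroup $R$, let $\Gamma_T(R)$ be the set of morphisms on $R$ that are finite composites $\chi_n\cdots\chi_1$, $n\ge0$, where $\chi_i\in K_T(Q_i)$, the subgroup $Q_i$ is essential over $T$ and contains $\chi_{i-1}\cdots\chi_1(R)$, and $Q_iT=RT$. An element $\nu\in K_T(RT)$ permutes the essential subgroups that can occur here, so it conjugates $\Gamma_T(R)$ onto $\Gamma_T(\nu(R))$.

\begin{Theorem}\label{relative}
Let $R$ be open and let $\psi\in\Hom_\Ff(R,S)$ be trivial modulo $T$. Then $\psi=\gamma\nu|_R$ for some $\nu\in K_T(RT)$ and $\gamma\in\Gamma_T(\nu(R))$.
\end{Theorem}

\begin{proof}
Put $U=RT$. Let $\Cc$ be the class of composites of restrictions of elements of $K_T(U)$ and of the groups $K_T(Q)$, for $Q$ essential over $T$ with $QT=U$. By the preceding remark, the factors from $K_T(U)$ can be moved to the right and combined. So it suffices to show that $\psi\in\Cc$. We keep $U$ fixed and argue by induction on $|U:R|$. If $R=U$ then $\psi\in K_T(U)$. Assume that $R<U$, so that $N_T(R)\not\le R$.

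Choose $\theta\in\Hom_\Ff(R,S)$ with fully normalized image, and choose $\rho$ on $U$ as in Lemma~\ref{lift}(b). Then $\theta(R)\le\rho(U)$. The isomorphism $\eta=\rho^{-1}\theta:R\to Q$ is trivial modulo $T$, and $Q$ is fully normalized over $T$. Since $\psi=(\eta\psi^{-1})^{-1}\eta$, we need only treat isomorphisms onto $Q$ that are trivial modulo $T$. By Lemma~\ref{extend}(b), such an isomorphism extends to a larger subgroup after composition with an element of $K_T(Q)$. This extension, like the others below, is trivial modulo $T$, so it lies in $\Cc$ by induction. It remains to show that every $\chi\in K_T(Q)$ lies in $\Cc$. We may assume that $Q$ is not essential over $T$.

Suppose that $Q$ is not centric over $T$, and choose $Q'$ isomorphic to $Q$ with $C_T(Q')\not\le Q'$. By Lemma~\ref{extend}(a), an isomorphism $Q'\to Q$ extends to $Q'C_T(Q')$, so $C_T(Q)\not\le Q$. By the same lemma $\chi$ extends to $QC_T(Q)$, and induction applies.

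Suppose then that $Q$ is centric over $T$. The group $V=\Aut_T(Q)$ strictly contains $V_0=\Aut_{T\cap Q}(Q)$, with finite index, and so $\Ss_T(Q)$ is non-empty and connected. Hence there is a sequence of $\Aut_\Ff(Q)$-conjugates of $V$, from $V$ to ${}^\chi V$, in which the intersection of any two consecutive terms strictly contains $V_0$. By Lemma~\ref{extend}(b) they are all conjugate to $V$ under $K_T(Q)$. Write them as ${}^{\chi_0}V,\dots,{}^{\chi_m}V$, with $m\ge1$, $\chi_i\in K_T(Q)$, $\chi_0=1$ and $\chi_m=\chi$. Put $\sigma_i=\chi_{i-1}^{-1}\chi_i$. The inverse image $Y_i$ of $V\cap{}^{\sigma_i^{-1}}V$ in $N_T(Q)$ is not contained in $Q$, and $\sigma_i$ extends to $QY_i$ by Lemma~\ref{extend}(a). By induction each $\sigma_i$ lies in $\Cc$, and hence so does $\chi=\sigma_1\cdots\sigma_m$.
\end{proof}

The next lemma is needed only for Theorem~\ref{countable}.

\begin{Lemma}\label{closed}
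If $R$ is open then $\Gamma_T(R)$ is closed in $\Hom_\Ff(R,S)$.
\end{Lemma}

\begin{proof}
Choose $C\in\Oo$ inside $R$ and put $U=RT$. All the subgroups involved in $\Gamma_T(R)$ contain $C$, so there are only finitely many of them. It follows that $\Gamma_T(R)$ is a finite union of translates of the group $H=\Gamma_T(R)\cap K_T(R)$, one for each possible image of $R$. It also follows that $H$ is a countable union of compact sets, one for each finite sequence of essential subgroups and intermediate images of $R$.

We may assume that $R\le Q$ for some $Q$ that is essential over $T$ with $QT=U$, since otherwise $\Gamma_T(R)$ consists of the inclusion. The group $W=K_T(U)\cap K_C(U)$ has finite index in $K_T(U)$. Its elements preserve both $R$ and $Q$, so they restrict to elements of $H$. Write two elements of $K_T(R)$ as $\gamma\nu$ and $\gamma'\nu'$, by Theorem~\ref{relative}. If $\nu'=\nu w$ with $w\in W$, then
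$$(\gamma\nu)^{-1}(\gamma'\nu')=(\nu^{-1}\gamma^{-1}\gamma'\nu)\,w\in H.$$
Thus $H$ has finite index in the compact group $K_T(R)$. By Baire's theorem $H$ has an interior point, so it is open and therefore closed.
\end{proof}

\section{Factorization along strongly closed subgroups}

\npar\label{lattice} Let $\Nn$ be a subset of $\Oo$ that contains $S$, has trivial intersection, and is closed under finite products and finite intersections. By Lemma~\ref{lift}(a), $\Oo$ is such a set. Fix a well-ordering $\prec$ of $\Nn$ in which $C\prec C'$ whenever $C>C'$.

Given $C\in\Nn$, we say that an isomorphism $R\to R'$ in $\Ff$ has \emph{type $C$} if it extends to a morphism on $RC$ that is trivial modulo every $M\in\Nn$ with $M\not\le C$. Identity maps have every type. Composites, inverses and restrictions of isomorphisms of type $C$ again have type $C$.

Our aim is to write each morphism as a composite with one factor of each type, in the order $\prec$. We begin with a fact about finite groups.

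\begin{Lemma}\label{embedded}
Let $G$ be a finite group whose poset of non-trivial $p$-subgroups is non-empty and disconnected. If $A$ and $B$ are normal subgroups of order divisible by $p$, then $p$ divides $|A\cap B|$.
\end{Lemma}

\begin{proof}
Let $U$ be a Sylow $p$-subgroup and let $H$ be the stabilizer of its component in the poset. Then $H<G$, and $N_G(X)\le H$ whenever $1\ne X\le U$. Suppose that $J=A\cap B$ is a $p'$-group. The non-trivial normal subgroups $U\cap A$ and $U\cap B$ of $U$ intersect trivially, so $U$ contains an elementary abelian subgroup $E$ of order $p^2$. By coprime action \cite[Theorem~6.2.4]{gorenstein}, $J$ is generated by the groups $C_J(x)$ with $1\ne x\in E$, whence $J\le H$. As $[A,B]\le J$, the group $A$ normalizes $J(U\cap B)$. The Frattini argument gives $A\le JN_G(U\cap B)\le H$, and then $G=AN_G(U\cap A)\le H$. This is a contradiction.
\end{proof}

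\begin{Lemma}\label{generate}
If $S$ is finite, every isomorphism in $\Ff$ is a composite of isomorphisms that have a type.
\end{Lemma}

\begin{proof}
We use downward induction on the order of the domain. Automorphisms of $S$ have type $S$. By Theorem~\ref{relative} with $T=S$, it is therefore enough to prove the following for $Q$ essential over $S$: the group $\Aut_\Ff(Q)$ is generated by automorphisms that have a type and automorphisms that extend to larger subgroups.

Let $C$ be the largest member of $\Nn$ that lies in $Q$, and let $M$ run through the members of $\Nn$ that do not lie in $C$. For each such $M$ we have $M\not\le Q$, so $N_M(Q)\not\le Q$. Since $C_S(Q)\le Q$, the image of $K_M(Q)$ in $\Out_\Ff(Q)$ has order divisible by $p$. Put
$$B=\bigcap_M K_M(Q)\Inn(Q),\qquad V=B\cap\Aut_S(Q).$$
Then $B$ is normal in $\Aut_\Ff(Q)$ and $V$ is a Sylow $p$-subgroup of $B$. Lemma~\ref{embedded} shows that $V>\Inn(Q)$. By the Frattini argument,
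$$\Aut_\Ff(Q)=O^p(B)\,N_{\Aut_\Ff(Q)}(V).$$
The group $O^p(B)$ lies in every $K_M(Q)$, so its elements have type $C$. The elements of the second factor extend to the inverse image of $V$ in $N_S(Q)$, which is larger than $Q$.
\end{proof}

\begin{Lemma}\label{commute}
Let $A,B\in\Nn$ with $A\not\le B$. If $\beta:R\to R'$ has type $B$ and $\alpha:R'\to R''$ has type $A$, then $\alpha\beta=\gamma\beta'\alpha'$, where $\alpha'$, $\beta'$ and $\gamma$ have types $A$, $B$ and $A\cap B$ respectively.
\end{Lemma}

\begin{proof}
Extend $\beta$ to $RB$ and $\alpha$ to $R'A$ as in the definition of type. Since $\beta$ is trivial modulo $A$, we have $R'A=RA$. Thus $\alpha'=\alpha|_R$ is defined and has type $A$.

If $B\le A$, then $RB$ and $R'B$ lie in the domain of $\alpha$. The conjugate $\alpha\beta\alpha^{-1}$ is defined on $\alpha(R)B$ and is trivial modulo the same strongly closed subgroups as $\beta$. We take $\beta'$ to be its restriction to $\alpha(R)$, and $\gamma$ to be the identity.

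If $B\not\le A$, then $\alpha$ is trivial modulo $B$, so $\alpha(R)B=RB$ and $\beta'=\beta|_{\alpha(R)}$ has type $B$. Put $C=A\cap B$. Both $\alpha\beta$ and $\beta\alpha$ are defined on $RC$. If $M\in\Nn$ and $M\not\le C$, then at least one of $\alpha$ and $\beta$ is trivial modulo $M$, and so these two composites are congruent modulo $M$. Hence $(\alpha\beta)(\beta\alpha)^{-1}$, which is defined on $\beta\alpha(R)C$, is trivial modulo $M$. We take $\gamma$ to be its restriction to $\beta\alpha(R)$.
\end{proof}

\begin{Definition}
Let $\varphi\in\Hom_\Ff(P,S)$. A \emph{factorization} of $\varphi$ is a family $(\psi_C)_{C\in\Nn}$ of morphisms with the following properties.
\begin{enumerate}[(a)]
\item The domain $D_C$ of $\psi_C$ contains $C$, and $\psi_C$ is trivial modulo every $M\in\Nn$ with $M\not\le C$.
\item Let $N\in\Nn$, let $C_1\prec\dots\prec C_r=N$ be the members of $\Nn$ that contain $N$, and let a bar denote reduction modulo $N$. Then $\bar D_{C_i}=\bar\psi_{C_{i-1}}\cdots\bar\psi_{C_1}(\bar P)\,\bar C_i$ for each $i$, and $\bar\varphi=\bar\psi_{C_r}\cdots\bar\psi_{C_1}$ on $\bar P$.
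\end{enumerate}
\end{Definition}

If (a) holds, then (b) for $N$ implies (b) for each $N'\in\Nn$ that contains $N$. Indeed, the factors with $C\not\ge N'$ become trivial modulo $N'$.

\begin{Theorem}\label{factor}
Every morphism in $\Ff$ has a factorization. Its factorizations form a compact space, on which each $\psi_C$ varies continuously.
\end{Theorem}

\begin{proof}
Suppose first that $S$ is finite, and list $\Nn$ as $C_1\prec\dots\prec C_r=1$. Let $\Gg_i$ be the class of composites of isomorphisms of types $C_j$ with $j\ge i$, and let $\Gg_{r+1}$ consist of the identity maps. If $j>i$, then $C_i\not\le C_j$, and $C_i\cap C_j=C_k$ for some $k\ge j$. So repeated use of Lemma~\ref{commute} rewrites a composite $\alpha\varepsilon$, with $\alpha$ of type $C_i$ and $\varepsilon\in\Gg_{i+1}$, as $\varepsilon'\alpha'$, with $\alpha'$ of type $C_i$ and $\varepsilon'\in\Gg_{i+1}$. It follows that every element of $\Gg_i$ is an isomorphism of type $C_i$ followed by an element of $\Gg_{i+1}$. By Lemma~\ref{generate} we have $\varphi\in\Gg_1$, so $\varphi=\alpha_r\cdots\alpha_1$ with $\alpha_i$ of type $C_i$. The extensions of the $\alpha_i$ given by the definition of type form a factorization.

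In general, for $N\in\Nn$, let $X_N$ be the set of factorizations of the image of $\varphi$ in $\Ff/N$, with respect to $\{C/N\mid N\le C\in\Nn\}$. It is finite and non-empty. For $N\le N'$ there is a map $X_N\to X_{N'}$, which deletes the factors with $C\not\ge N'$ and reduces the others modulo $N'$. The inverse limit of the $X_N$ is compact and non-empty.

Since $\Nn$ is cofinal in $\Oo$, a point of this limit determines a morphism $\psi_C$ of $\Ff$ for each $C$, and these satisfy (b). If $M\not\le C$, then $\psi_C$ is trivial modulo $M$, as we see in $X_{M\cap C}$. Conversely, every factorization gives a point of the limit.
\end{proof}

\section{Alperin's Fusion Theorem}

The \emph{weight} of an infinite pro-$p$ group is the number of its open subgroups, which we regard as an initial ordinal.

\begin{Theorem}\label{main}
Let $\Ff$ be a pro-saturated fusion system on an infinite pro-$p$ group $S$ of weight $\kappa$. Every $\varphi\in\Hom_\Ff(P,S)$ has an Alperin chain $(Q_\alpha,\varphi_\alpha)_{\alpha<\lambda}$ with $\lambda\le\kappa$, for which there are strongly closed subgroups $T_\alpha$ such that:
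\begin{enumerate}[(a)]
\item $Q_\alpha$ is open, and it either contains $T_\alpha$ or is essential over $T_\alpha$;
\item $\varphi_\alpha$ is trivial modulo $T_\alpha$;
\item each open subgroup of $S$ contains $T_\alpha$ for all but finitely many $\alpha$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $\Nn=\Oo$ and enumerate it as $(N_\xi)_{\xi<\kappa}$. Let $r(C)$ be the least $\xi$ such that $N_\xi\le C$. The fibres of $r$ are finite, and $r(C)\le r(C')$ when $C\ge C'$. Order $\Nn$ first by $r$, and within each fibre by non-decreasing index. This is a well-ordering as in \ref{lattice}, and each element has fewer than $\kappa$ predecessors.

Choose a factorization $(\psi_C)$ of $\varphi$ by Theorem~\ref{factor}. Put $T_S=S$ and, for $C\ne S$,
$$T_C=\bigcap\{M\in\Nn\mid M\not\le C\}.$$
Then $T_C$ is strongly closed, and $\psi_C$ is trivial modulo $T_C$ and has open domain. By Theorem~\ref{relative}, $\psi_C$ has a finite Alperin chain that satisfies (a) and (b) with $T_\alpha=T_C$. Call this chain the block of $C$, and concatenate the blocks in the order $\prec$. Each term has fewer than $\kappa$ predecessors, so the total length $\lambda$ is at most $\kappa$. If $N\in\Nn$, then $T_C\le N$ unless $C$ is one of the finitely many subgroups that contain $N$. This proves (c).

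We construct the partial composites $\theta_\alpha$ by transfinite induction. At the start of the block of $C$ we require that, for every $N\in\Nn$, the reduction of $\theta_\alpha$ modulo $N$ be the composite of the $\bar\psi_B$ with $B\prec C$ and $B\ge N$. The case $N=C$ shows that $\theta_\alpha(P)\le D_C$. So the terms of the block can be applied in turn, and they produce $\psi_C\theta_\alpha$. This preserves the requirement, since $\psi_C$ is trivial modulo $N$ when $C\not\ge N$. Below a limit ordinal, (b) and (c) show that the $\theta_\alpha$ are eventually constant modulo each $N$. They therefore converge, and the requirement is again preserved. At the end, $\theta_\lambda$ is congruent to $\varphi$ modulo every $N$, so $\theta_\lambda=\varphi$.
\end{proof}

If $S$ is countably based, the subgroups $T_\alpha$ can be prescribed and the first alternative in (a) is needed only once.

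\begin{Theorem}\label{countable}
Let $\Ff$ be a pro-saturated fusion system on $S$, and let $S=N_0>N_1>\cdots$ be open strongly closed subgroups with trivial intersection. Every $\varphi\in\Hom_\Ff(P,S)$ has an Alperin chain $\varphi=\cdots\varphi_2\varphi_1\varphi_0$ of length at most $\omega$ such that:
\begin{enumerate}[(a)]
\item $Q_0=S$;
\item for each $i\ge1$ there is an index $j(i)$ such that $Q_i$ contains $N_{j(i)+1}$ and is essential over $N_{j(i)}$, and $\varphi_i$ is trivial modulo $N_{j(i)}$;
\item the function $j$ is non-decreasing and takes each value only finitely often.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $\Nn=\{N_j\mid j\ge0\}$. A factorization of $\varphi$ is now a sequence of morphisms $\psi_j$ on $P_jN_j$, where $P_0=P$ and $P_{j+1}=\psi_j(P_j)$, such that $\psi_j$ is trivial modulo $N_{j-1}$ for $j\ge1$ and $\psi_j\cdots\psi_0$ is congruent to $\varphi$ modulo $N_j$. Let $Z_n$ be the set of factorizations with $\psi_j\in\Gamma_{N_{j-1}}(P_jN_j)$ for $1\le j\le n$. The domain of $\psi_j$ is a locally constant function of the factorization, so $Z_n$ is closed by Lemma~\ref{closed}.

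To see that $Z_n$ is non-empty, start with any factorization and take $j=n,n-1,\dots,1$ in turn. Write $\psi_j=\gamma\nu$ by Theorem~\ref{relative}, with $T=N_{j-1}$. The automorphism $\nu$ is defined on $P_jN_{j-1}$, which is the image of $\psi_{j-1}$. Replacing $(\psi_{j-1},\psi_j)$ by $(\nu\psi_{j-1},\gamma)$ gives another factorization and leaves the later factors unchanged. We end with an element of $Z_n$.

By compactness there is a factorization that lies in every $Z_n$. Put $\varphi_0=\psi_0$, and replace each $\psi_j$, $j\ge1$, by a finite chain as in the definition of $\Gamma_{N_{j-1}}(P_jN_j)$. The resulting chain converges to $\varphi$, because all the terms after the chain for $\psi_j$ are trivial modulo $N_j$.
\end{proof}

A saturated pro-fusion system need not be pro-saturated \cite[Example~4.8]{SS}. Alperin's Theorem accounts exactly for the difference.

\begin{Corollary}\label{converse}
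A pro-fusion system is pro-saturated if and only if it is saturated and each of its morphisms has an Alperin chain of open subgroups.
\end{Corollary}

\begin{proof}
One direction follows from Theorems~\ref{sat} and~\ref{main}, together with Theorem~\ref{relative} when $S$ is finite. Conversely, a saturated pro-fusion system $\Ff$ contains a pro-saturated system $\Ff'$ on $S$ with the same morphisms between open subgroups \cite[4.7]{SS}. The set $\Hom_{\Ff'}(P,S)$ is compact, hence closed in $\Hom_\Ff(P,S)$. By transfinite induction it contains all the partial composites of a chain of open subgroups. Thus $\Ff=\Ff'$.
\end{proof}

We do not know whether, in the uncountable case, the first alternative in Theorem~\ref{main}(a) can likewise be confined to one term. Nor do we know whether the $Q_\alpha$ can be chosen centric, or fully normalized, in $\Ff$ itself.

\section{The subgroups and the length of an Alperin chain}

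We first check that the bound $\lambda\le\kappa$ is sharp. The example is the one used in \cite[Section~7]{SS} to rule out finite chains of open subgroups.

\begin{Proposition}\label{weight}
For each infinite cardinal $\kappa$ there is a pro-saturated fusion system on a pro-$p$ group of weight $\kappa$ with a morphism that has no Alperin chain of open subgroups of length less than $\kappa$.
\end{Proposition}

\begin{proof}
For $i<\kappa$, let $G_i=\GL_3(\mathbb F_p)$, let $S_i$ be its upper unitriangular subgroup, and let $P_i$ and $P_i'$ be the two simple root subgroups. These are conjugate in $G_i$ but not in $N_{G_i}(S_i)$. Let $\varphi:\prod P_i\to\prod P_i'$ be a conjugation in $\prod G_i$. An element that normalizes an open subgroup of $\prod S_i$ has its $i$th coordinate in $N_{G_i}(S_i)$ for all but finitely many $i$. In a chain of length less than $\kappa$, some index $i$ is therefore exceptional for no term. By transfinite induction, every $\theta_\alpha|_{P_i}$ is induced by an element of $N_{G_i}(S_i)$. So no $\theta_\alpha$ equals $\varphi$.
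\end{proof}

\npar\label{tower} The two remaining examples are iterated wreath products. Let $q$ be a prime with $q\equiv1\pmod p$, and let $A=L\rtimes Z$ be the non-abelian group with $|L|=q$ and $|Z|=p$. Then $N_A(Z)=Z$, and $L$ permutes the Sylow $p$-subgroups of $A$ regularly. Fix $1\ne l\in L$.

Start with $G_0=P_0=1$. Given $P_{n-1}\le G_{n-1}$, choose a $p$-subgroup $D_{n-1}$ of $G_{n-1}$ that contains $P_{n-1}$. Let $\Omega_n=G_{n-1}/D_{n-1}$, with base point $\omega_n$, and put
$$B_n=A^{\Omega_n},\quad G_n=B_n\rtimes G_{n-1},\quad Y_n=Z^{\Omega_n\setminus\{\omega_n\}},\quad P_n=Y_n\rtimes P_{n-1}.$$
Let $A_n$ be the factor of $B_n$ at $\omega_n$; it centralizes $P_n$. Since $N_A(Z)=Z$, we have
\begin{equation}\label{norm}
N_{G_n}(Z^{\Omega_n})=Z^{\Omega_n}\rtimes G_{n-1},\qquad N_{G_n}(Y_n)=A_n\times(Y_n\rtimes D_{n-1}).
\end{equation}
Let $G=\varprojlim G_n$ and $P=\varprojlim P_n$.

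By induction $O_p(G_n)=1$, so $G_{n-1}$ acts faithfully on $\Omega_n$. An element of $G_n$ that centralizes $Y_n$ fixes all the points of $\Omega_n$ other than $\omega_n$, and hence it fixes every point. Therefore $C_{G_n}(P_n)\le B_n$ and $C_G(P)=1$.

A Sylow $p$-subgroup of $G_n$ that contains $P_n$ meets $B_n$ in ${}^{a_n}Z^{\Omega_n}$ for a unique $a_n\in L\le A_n$. By \eqref{norm} and induction, these Sylow subgroups correspond bijectively to the sequences $a\in L^n$, through
$$S_n(a_1,\dots,a_n)={}^{a_n}\bigl(Z^{\Omega_n}\rtimes S_{n-1}(a_1,\dots,a_{n-1})\bigr).$$
In the limit, the Sylow pro-$p$ subgroups of $G$ that contain $P$ are the groups $S(a)$ for infinite sequences $a$ in $L$. Put $S=S(1,1,\dots)$ and $\Ff=\Ff_S(G)$.

Each $\theta\in\Hom_\Ff(P,S)$ is conjugation by a unique $x\in G$, which depends continuously on $\theta$ by compactness. We define the \emph{position} of $\theta$ to be the sequence $a$ with $x^{-1}Sx=S(a)$; it too depends continuously on $\theta$. The inclusion has position $(1,1,\dots)$. By Sylow's theorem we may fix a morphism $\varphi$ with position $(l,l,\dots)$.

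\npar\label{step} Consider one step $\theta\mapsto\chi\theta$ of a chain, with $\chi\in\Aut_\Ff(Q')$, and let $a$ and $b$ be the positions before and after it. Put $Q=x^{-1}Q'x$, with $x$ as above. Then
$$P\le Q\le S(a)\cap S(b),\qquad S(b)={}^yS(a)\ \text{ for some }y\in N_G(Q),$$
and $\Out_\Ff(Q')\cong N_G(Q)/Q$. Let $Q_n$ be the image of $Q$ in $G_n$. The group $Q_n\cap B_n$ is either $Y_n$ or a Sylow $p$-subgroup of $B_n$. In the first case we call $n$ a \emph{gap} of $Q$. We have the following two facts, the second by \eqref{norm}.
\begin{enumerate}[(a)]
\item If $n$ is not a gap, then $a_n=b_n$.
\item If $n$ is a gap, then the image of $N_G(Q)$ in $G_{n-1}$ lies in $D_{n-1}$.
\end{enumerate}

\begin{Theorem}\label{unbounded}
For every prime $p$ there are a countably based profinite group $G$ and a morphism in $\Ff_S(G)$ that has no finite Alperin chain, even of closed subgroups. For every $p$ and $n$ there are a finite solvable group and a morphism in its fusion system at $p$ such that every Alperin chain for the morphism has at least $n$ terms other than automorphisms of the Sylow subgroup.
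\end{Theorem}

\begin{proof}
Take $D_n=P_n$ for all $n$. If a step changes the $m$th coordinate of the position, then $m$ is a gap. By \ref{step}(b), the image of $y$ in $G_{m-1}$ lies in $P_{m-1}$, so no earlier coordinate changes. Thus a step changes at most one coordinate, and $\varphi$ has no finite chain.

The same argument applies in $G_{n+1}$ to the first $n$ coordinates. These are determined by a morphism on $P_{n+1}$, since $C_{G_{n+1}}(P_{n+1})\le B_{n+1}$. An automorphism of the Sylow subgroup changes none of them. So a chain for the image of $\varphi$ needs at least $n$ other terms.
\end{proof}

In the terminology of \cite{SS}, the Alperin length is not uniformly bounded at any prime. Chains in finite groups are a classical subject (see \cite{updown}), and similar finite examples may have been noticed before.

\begin{Theorem}\label{norad}
For every prime $p$ there are a countably based profinite group $G$ and a morphism in $\Ff_S(G)$ that has no Alperin chain, of any length, in which all the subgroups are radical. In particular, it has no Alperin chain whose subgroups are all essential or equal to $S$.
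\end{Theorem}

\begin{proof}
Let $e_n=(1,\dots,1,l)\in L^n$, let $e_0$ be the empty sequence, and take $D_n=S_n(e_n)$. We claim that a step through a radical subgroup, if it changes the position at all, obeys the following rule.
\begin{itemize}
\item[$(*)$] Exactly one coordinate changes, and if it is the $m$th, then the first $m-1$ coordinates form the sequence $e_{m-1}$.
\end{itemize}

Use the notation of \ref{step}, with $a\ne b$. The group $N_G(Q)/Q$ is non-trivial and has no non-trivial normal pro-$p$ subgroup, so it is not a pro-$p$ group. By \ref{step}(a) and (b), the set of gaps is non-empty and finite. Let $m$ be the largest gap, and let $H$ be the kernel of $G\to G_m$.

The index of $Q_n$ in $S_n(a)$ is the same for all $n\ge m$. Hence $Q$ contains $V=S(a)\cap H$, which is a Sylow pro-$p$ subgroup of $H$. Each $B_n$ has self-normalizing Sylow $p$-subgroups, and this property passes to extensions and inverse limits. So $N_H(V)=V$, and the Frattini argument gives $N_G(V)/V\cong G_m$. Since $N_G(Q)\le N_G(V)$, it follows that
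$$N_G(Q)/Q\cong N_{G_m}(Q_m)/Q_m.$$
By \eqref{norm}, $N_{G_m}(Q_m)$ lies in $A_m\times(Y_m\rtimes D_{m-1})$. If $Q_m$ had non-trivial projection to $A_m$, this normalizer would be a $p$-group. Therefore $Q_m=Y_m\rtimes Q_{m-1}$ and
$$N_G(Q)/Q\cong A\times N_{D_{m-1}}(Q_{m-1})/Q_{m-1}.$$
The second factor is a normal $p$-subgroup, so it is trivial, and $Q_{m-1}=D_{m-1}$. Thus $a$ and $b$ both begin with $e_{m-1}$. They agree beyond the $m$th coordinate by \ref{step}(a). This proves the claim.

The rule $(*)$ is that of the Chinese rings puzzle. Let $t_n$ be the least number of changes of the first coordinate in a finite sequence of moves in $L^n$ that obeys $(*)$ and joins $(1,\dots,1)$ to $e_n$; the rule is symmetric in the two ends. Clearly $t_1\ge1$. If $n\ge2$, the $n$th coordinate has to change at some moment. At that moment the first $n-1$ coordinates form $e_{n-1}$, whereas at both ends they are all $1$. Hence $t_n\ge2t_{n-1}$, and so $t_n\ge2^{n-1}$.

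Suppose now that $\varphi$ has a chain of radical subgroups. For each $n$, the first $n$ coordinates of the position of $\theta_\alpha$ are eventually constant as $\alpha$ approaches any limit ordinal $\beta\le\lambda$, with value equal to their value at $\beta$. They can therefore change only finitely often, for otherwise this would fail at the supremum of the first $\omega$ changes. So the chain induces a finite sequence of moves in $L^n$ that obeys $(*)$. The $(n+1)$st coordinate has to change from $1$ to $l$, so this sequence passes through $e_n$. The first coordinate thus changes at least $2^{n-1}$ times, for every $n$. This contradicts the fact that it changes only finitely often.

The last assertion follows because $S$ and its essential subgroups are radical.
\end{proof}

\begin{Remark}
The system in Theorem~\ref{norad} satisfies the hypothesis of \cite[Theorem~6.17]{SS}. Read literally with $j=1$, condition (a) of that theorem would make all but finitely many of the subgroups essential in $\Ff$. The finitely many exceptions are open and could be removed by Theorem~\ref{relative}, contrary to Theorem~\ref{norad}. The condition should therefore be understood in the form that its proof provides: each subgroup is essential in one subsystem $\Ee^j$, with $j$ increasing along the chain. For the same reason, the relative notion of an essential subgroup in Theorems~\ref{main} and~\ref{countable} cannot be replaced by the absolute one.
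\end{Remark}

\end{document}
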